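# The holonomy group of the Coulomb connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the holonomy group of the Coulomb connection for every principal bundle with compact connected semisimple structure group over a compact manifold of dimension $n\ge2$, with or without boundary. In the smooth category it is the whole gauge group. In fact, any two connections are joined by a horizontal polygon with at most $28n+27$ edges, and linear growth in $n$ is necessary. In the Sobolev category we characterize the pairs of connections that can be joined horizontally. The holonomy group is then an explicit subgroup that is always dense and always proper.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$ with possibly empty boundary $\Sigma$. Let $K$ be a compact connected semisimple Lie group with Lie algebra $\mathfrak k$, let $P\to M$ be a principal $K$-bundle, and put $E=\operatorname{ad}P$. We identify 1-forms with vector fields.

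Let $V$ be the space of smooth $E$-valued vector fields that are normal along $\Sigma$. Fix a smooth connection $A_*$ and put $\mathcal A=A_*+V$. This is the conductor, or Dirichlet, boundary condition. Let $\mathcal G$ be the group of smooth gauge transformations equal to the identity over $\Sigma$. For an integer $k>n/2+1$, write $V^k$, $\mathcal A^k$, $\mathcal G^{k+1}$ for the Sobolev completions.

A piecewise $C^1$ path $A(t)$ is *horizontal* for the Coulomb connection if $d_{A(t)}^*\dot A(t)=0$. The holonomy group $\operatorname{Hol}(A)\subset\mathcal G$ consists of those $g$ for which a horizontal path in $\mathcal A$ joins $A$ to $A\cdot g$. Paths in $\mathcal A^k$ similarly define $\operatorname{Hol}^k(A)\subset\mathcal G^{k+1}$.

A connection is *irreducible* if its only parallel automorphisms are the elements of the centre $Z(K)$. When $\Sigma=\emptyset$, only irreducible connections are allowed in the definition of holonomy, and our groups are the preimages of the usual ones modulo $Z(K)$.

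### Previous results

Narasimhan and Ramadas [NR] proved for $S^3\times SU(2)$ that the restricted holonomy group is dense in the identity component of the Sobolev gauge group. Gryc proved the same for the product bundle over a smooth bounded Euclidean domain, based at the flat connection, first for $n=3$ [G1] and then for $n\geq2$ [G2]. He did so by showing that curvature values and their commutators span the smooth gauge algebra.

To my knowledge these density theorems are the best previous results. In infinite dimensions, bracket generation in general yields only density of the reachable set; see [Ar].

### New results

Call $A$ and $B$ *neighbours*, written $A\sim B$, if $d_A^*(B-A)=0$. This relation is symmetric, and it says that the segment from $A$ to $B$ is horizontal. A *chain of length $m$* is a sequence $A_0\sim\dots\sim A_m$. It defines a horizontal polygon.

**Theorem A.**

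1. Any two connections in $\mathcal A$ are joined by a chain in $\mathcal A$ of length at most $28n+27$. If both are irreducible, the whole polygon can be chosen irreducible. In particular, at every base point,
$$\operatorname{Hol}(A)=\mathcal G.$$
2. For every $n\ge4$ there is an example, with $K=SO(3)$, of two connections not joined by any chain of length at most $\lfloor (n-1)/3\rfloor$.

For the Sobolev result, let $\rho$ be a smooth function that is positive in the interior and equals the distance to $\Sigma$ near $\Sigma$. Take $\rho=1$ if $\Sigma=\emptyset$. Put $N=\operatorname{grad}\rho$ and $\nabla=\nabla^{A_*}$. Define spaces of sections of $E$ by
$$
\begin{aligned}
D&=\{u\in H^k:\ u|_\Sigma=0\},\\
Q&=H^k+\operatorname{span}\{\nabla_Tu:\ u\in D,\ T\text{ a smooth vector field tangent to }\Sigma\},\\
Y&=\{f\in H^k:\ \nabla_Nf\in Q\}.
\end{aligned}
$$
They do not depend on $A_*$. We have $H^{k+1}\subset Y\subset H^k$, and $Y=H^k$ if $\Sigma=\emptyset$.

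**Theorem B.** For $A,B\in\mathcal A^k$ the following are equivalent:

1. A horizontal path in $\mathcal A^k$ joins $A$ to $B$.
2. A finite chain in $\mathcal A^k$ joins $A$ to $B$.
3. $d_A^*(B-A)\in Y$.

If $A$ and $B$ are irreducible, the polygon in (2) can be chosen irreducible.

**Corollary C.** At every base point $A\in\mathcal A^k$,
$$\operatorname{Hol}^k(A)=\{g\in\mathcal G^{k+1}:\ d_A^*(g^{-1}d_Ag)\in Y\}.$$
This group is dense in all of $\mathcal G^{k+1}$ and contains no neighbourhood of the identity. If $A$ is smooth, then $\mathcal G^{k+3}\subset\operatorname{Hol}^k(A)\subset\mathcal G^{k+2}$, and the second inclusion is an equality when $\Sigma=\emptyset$.

If $\Sigma\ne\emptyset$, the total space $\mathcal A^k$ is convex, so the restricted holonomy group is the intersection of $\operatorname{Hol}^k(A)$ with the identity component. Thus Corollary C contains the density theorems of [G1, G2].

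The proof of Theorem A is an explicit construction. The proof of Theorem B shows that finitely many nearby horizontal spaces span all the admissible directions.

## 2. Preliminaries

Write $\operatorname{div}_A=-d_A^*$. In coordinates with volume density $\mu\,dx$,
$$\operatorname{div}_Ab=\mu^{-1}\sum_i\nabla_i^A(\mu b^i).$$
The product $[a\cdot b]=\sum g_{ij}[a^i,b^j]$ is antisymmetric, and
$$\operatorname{div}_{A+a}b=\operatorname{div}_Ab+[a\cdot b].\tag{1}$$
This gives the well-known facts about segments stated above. It also gives the rule
$$A\sim C\ \text{ and }\ \operatorname{div}_Cb=0\quad\Longrightarrow\quad A\sim C\sim A+b.\tag{2}$$

We use four standard facts.

**(F1)** The pairs generating $\mathfrak k$ form a nonempty Zariski-open set [Ku]. Such a pair has zero common centralizer, so $[\eta_1,\mathfrak k]+[\eta_2,\mathfrak k]=\mathfrak k$. We fix one generating pair $\eta_1,\eta_2$.

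**(F2)** *Local Coulomb gauge* [DK, G1, G2]. If $A'$ is close to $A$ in $\mathcal A^k$, there is $g\in\mathcal G^{k+1}$ close to $1$ with $A'\cdot g\sim A$. This follows from the implicit function theorem, because the Dirichlet operator $d_A^*d_A$ has the same closed range as $d_A^*$. If $A$ and $A'$ are smooth, so is $g$, by elliptic regularity.

**(F3)** A connection is irreducible exactly when its holonomies around some finite set of piecewise smooth based loops in $M$ have common centralizer $Z(K)$. This is an open condition in $\mathcal A^k$.

**(F4)** A compact subset of a connected $m$-manifold without boundary is covered by $m+1$ open sets diffeomorphic to $\mathbb R^m$. This is clear for $m=1$. For $m\geq2$, thickening the open simplices of a triangulation gives $m+1$ finite families of disjoint closed balls covering the set. An isotopy moves each family into a single chart.

## 3. Proof of Theorem A

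All objects in this section are smooth.

### 3.1. Four lemmas

**Lemma 1.** Let $Z$ be a vector field tangent to the boundary, and let $\Omega$ be open. Suppose every forward orbit of $Z$ starting in $\operatorname{supp}f$ meets $\Omega$. Then
$$f=\operatorname{div}_A(Z\otimes u)+\tilde f,\qquad \operatorname{supp}\tilde f\subset\Omega.$$
If $f|_\Sigma=0$, we can take $u|_\Sigma=0$.

*Proof.* By a partition of unity, assume that the time-$T$ flow carries $\operatorname{supp}f$ into $\Omega$. Solve the transport equation $\partial_tf_t+\operatorname{div}_A(Z\otimes f_t)=0$ with $f_0=f$. It is a homogeneous linear ODE along each orbit. Take $u=\int_0^Tf_t\,dt$ and $\tilde f=f_T$. ∎

Let $F$ be the curvature of $A$. Call an interior point $x$ a *sink* of $A$ if, in some coordinates, $F_{12}(x)$ and $\nabla_1^AF_{12}(x)$ generate $E_x$. The sinks form an open set, which is unchanged by gauge transformations. A connection with a sink is irreducible, since a parallel automorphism fixes both generators.

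**Lemma 2.** Let $\Omega\subset\operatorname{int}M$ be connected and open, and suppose it contains a sink of $A$. Then every $f\in C_c^\infty(\Omega,E)$ equals $\operatorname{div}_Ac$ for some $c$ compactly supported in $\Omega$.

General results of this type appear in [De, IMOT]. Here is a direct proof.

*Proof.* Choose a coordinate ball $O\subset\Omega$ on which $F_{12}$ and $\nabla_1^AF_{12}$ generate. The space $\sum_i\nabla_i^AC_c^\infty(O,E)$ contains
$$[F_{12},u]=\nabla_1^A\nabla_2^Au-\nabla_2^A\nabla_1^Au,\qquad
[\nabla_1^AF_{12},u]=\nabla_1^A[F_{12},u]-[F_{12},\nabla_1^Au].$$
By (F1) it is all of $C_c^\infty(O,E)$. Applied to $\mu f$, this proves the claim for $f$ supported in $O$.

Every point of $\Omega$ can be moved into $O$ by a flow compactly supported in $\Omega$. A partition of unity and Lemma 1 finish the proof. ∎

**Lemma 3.** Connections with a sink at a given interior point are dense in $\mathcal A$. Every $A\in\mathcal A$ has a neighbour with a sink, arbitrarily $H^k$-close to $A$.

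*Proof.* Centre coordinates at the point, and use a trivialization parallel in the $x_1$ direction. Adding a cutoff of $(x_1\xi+x_1^2\eta/2)\,dx^2$ changes $(F_{12},\nabla_1^AF_{12})(0)$ by $(\xi,\eta)$. Apply (F1), and then (F2). ∎

**Lemma 4.** Every compactly supported $\mathfrak k$-valued function $u$ can be written as
$$u=\sum_{i=1}^3\operatorname{Ad}(g_i)\xi_i,\qquad g_i=\gamma_i\circ u,$$
where the $\xi_i$ are constants and the $\gamma_i$ are smooth $K$-valued maps with $\gamma_i(0)=1$.

*Proof.* Put $\eta_3=-\eta_1-\eta_2$. By (F1), the map $(k_1,k_2,k_3)\mapsto\sum\operatorname{Ad}(k_i)\eta_i$ is a submersion at the identity, where its value is $0$. Apply a local right inverse to $u/\lambda$ for a large constant $\lambda$, and take $\xi_i=\lambda\eta_i$. ∎

The point of Lemma 4 is that $\operatorname{Ad}(g)\xi$ is parallel for the connection $d-dg\,g^{-1}$.

### 3.2. Changes in the interior

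**Proposition 5.** Let $U\cong\mathbb R^n$ be an interior chart, let $x_0\notin U$ be a sink of $A$, and let $b$ be compactly supported in $U$. Then a chain of length $12$ joins $A$ to $A+b$, and all its members agree with $A$ near $x_0$.

*Proof.* Trivialize $P$ over $U$, and translate the coordinates so that $\operatorname{supp}b\subset\{x_n>0\}$. Choose distinct points $o,o'$ in $\{x_n=0\}$. The functions $|x-o|^2$ and $|x-o'|^2$ have independent differentials on $\{x_n>0\}$. Hence $b$ is a sum of two fields supported in $\operatorname{supp}b$, tangent to the coordinate spheres about $o$ and about $o'$ respectively. It therefore suffices to find a chain of length $6$ when $dh(b)=0$, where $h=|x|^2$.

Choose a radial $\chi\in C_c^\infty(\mathbb R^n\setminus0)$ equal to $1$ near $\operatorname{supp}b$. The fields
$$w_j=\mu^{-1}\chi\,(x_n\partial_j-x_j\partial_n),\qquad j<n,$$
are divergence free and tangent to the spheres. They form a frame of $\ker dh$ near $\operatorname{supp}b$. Write $b=\sum_jw_j\otimes u_j$ with $u_j$ supported in $\operatorname{supp}b$. Lemma 4, applied to each $u_j$, gives
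$$b=b_1+b_2+b_3,\qquad b_i=\sum_jw_j\otimes\operatorname{Ad}(g_{ij})\xi_{ij},$$
with $g_{ij}=1$ outside $\operatorname{supp}b$. Since the $w_j$ are independent near that set, there is a $\mathfrak k$-valued 1-form $\theta_i$ with $\theta_i(w_j)=-(w_jg_{ij})g_{ij}^{-1}$ for all $j$. Then
$$\operatorname{div}_{d+\theta_i}b_i=0.$$

Fix $i$ and put $A'=A+\sum_{l<i}b_l$. We construct a common neighbour of $A'$ and $A'+b_i$. Choose a connection $C_0$ equal to $d+\theta_i$ near $\operatorname{supp}\chi$, and equal to $A'$ outside a compact subset of $U\setminus0$. Let $L$ be a closed coordinate ball about $0$ containing this compact set and $\operatorname{supp}\chi$. The open set
$$\Omega=\operatorname{int}M\setminus(L\cup\{x_0\})$$
is connected and contains sinks of $A'$.

Let $Z$ be a multiple of the Riemannian gradient of $h$, compactly supported in $U$ and equal to that gradient near $L$. Every forward orbit starting in $L\setminus0$ meets $\Omega$. By Lemmas 1 and 2,
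$$\operatorname{div}_{A'}(C_0-A')=\operatorname{div}_{A'}(Z\otimes u+c)$$
with $c$ compactly supported in $\Omega$. Thus $C=C_0-Z\otimes u-c$ is a neighbour of $A'$.

The field $Z$ is orthogonal to every $w_j$, and $c$ and $b_i$ have disjoint supports. So (1) gives $\operatorname{div}_Cb_i=\operatorname{div}_{C_0}b_i=0$. By (2), $A'\sim C\sim A'+b_i$. All the modifications vanish near $x_0$. ∎

### 3.3. Changes at the boundary

**Proposition 6.** Let $A,B\in\mathcal A$, and let $x_0$ be a sink of $A$. A chain of length $16n+1$ joins $A$ to a connection equal to $B$ near $\Sigma$. All its members agree with $A$ near $x_0$.

*Proof.* **Reduction to a collar.** It suffices to join $A$ to $B$ by a chain $A_0,\dots,A_{16n+1}$ defined only on a geodesic collar $\Sigma\times[0,\delta]$ missing $x_0$, with differences normal along $\Sigma$.

Indeed, let $\kappa$ be a cutoff in the collar equal to $1$ near $\Sigma$. Suppose a global connection $\tilde A_{i-1}$ agrees with $A_{i-1}$ near $\Sigma$ and with $A$ near $x_0$. The $\tilde A_{i-1}$-divergence of $\kappa(A_i-A_{i-1})$ is compactly supported in $\operatorname{int}M\setminus\{x_0\}$. Correcting it by Lemma 2 produces the next global neighbour $\tilde A_i$.

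On the collar we treat the components of $\Sigma$ separately. Let $r$ be the normal coordinate and $\mu\,dr\,d\mathrm{vol}_\Sigma$ the volume density. For a section $v$, put $\hat v=\mu^{-1}v\,\partial_r$. The equation $\operatorname{div}_A\hat v=f$ is a linear ODE on each normal line.

Solving such an ODE gives a neighbour of $A$ with the same tangential part as $B$ throughout the collar. The remaining difference has the form $\hat u$. By (F4), it is a sum of $n$ terms, each supported over a compact subset of a chart $U\cong\mathbb R^{n-1}$ of $\Sigma$. It remains to join any $A$ to $A+\hat u$ in $16$ steps, for one such term.

Trivialize $P$ over $U\times[0,\delta]$ by $A$-parallel transport along the normal lines. Put $y=\int_0^r\mu^{-1}dr$, and let a prime denote $\partial_y=\mu\partial_r$. Then
$$\operatorname{div}_{A+\hat z}\hat v=\mu^{-2}(v'+[z,v]).$$

**A two-step move.** Suppose $v,z,e$ are supported over a closed ball $L\subset U$, and
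$$e'+[z,e]=0\ \text{ everywhere},\qquad (z-v)'+[v,z]=0\ \text{ at }r=0.\tag{3}$$
We claim that $A'=A+\hat v$ and $A'+\hat e$ have a common neighbour.

The section $f=\operatorname{div}_{A'}(\hat z-\hat v)$ vanishes on $\Sigma$. Let $Z$ be a compactly supported vector field on $U$ equal to $\partial_1$ near $L$, extended independently of $r$. Lemma 1 on the collar gives
$$f=\operatorname{div}_{A'}(Z\otimes u_0)+\tilde f,$$
with $u_0|_\Sigma=0$ and $\tilde f=0$ over $L$. Solve $\operatorname{div}_{A'}\hat w=\tilde f$ with $w|_\Sigma=0$. Then $w=0$ over $L$.

The connection $C=A+\hat z-Z\otimes u_0-\hat w$ satisfies the boundary condition and is a neighbour of $A'$. Since $Z\perp\partial_r$ and $w=0$ over $L$, we have $\operatorname{div}_C\hat e=0$. The claim follows from (2).

**Ten steps match $u$ to third order.** Given $v$ and $\xi,\zeta\in C_c^\infty(U,\mathfrak k)$, put
$$z=\zeta+y\,\big(v'-[v,\zeta]\big)\big|_{r=0},$$
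and solve $e'+[z,e]=0$ with $e|_{r=0}=\xi$. Then (3) holds. Replacing $v$ by $v+e$ changes the jet $(p,q,s)=(v,v',v'')|_{r=0}$ by
$$\big(\xi,\ -[\zeta,\xi],\ [\zeta,[\zeta,\xi]]-[q-[p,\zeta],\xi]\big).$$

Start from the zero jet and apply this rule five times, with
$$(\zeta_1,\dots,\zeta_5)=(0,\lambda\eta_1,-\lambda\eta_1,\lambda\eta_2,-\lambda\eta_2).$$
The final jet is a polynomial map $\Phi_\lambda(\xi_1,\dots,\xi_5)\in\mathfrak k^3$, with $\Phi_\lambda(0)=0$ and
$$d\Phi_\lambda(0)(\xi)=\sum_l\big(\xi_l,\ -\operatorname{ad}_{\zeta_l}\xi_l,\ \operatorname{ad}_{\zeta_l}^2\xi_l\big).$$
This derivative is onto for $\lambda>0$. The first term supplies the first component. Sums and differences of the paired terms supply the other two, by (F1) and because the skew operator $\operatorname{ad}_\eta$ has the same image as its square. Moreover,
$$\Phi_\lambda(\lambda\xi)=\operatorname{diag}(\lambda,\lambda^2,\lambda^3)\,\Phi_1(\xi).$$
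So, on any prescribed ball, $\Phi_\lambda$ has a smooth right inverse sending $0$ to $0$, once $\lambda$ is large.

Define the functions $\xi_l$ by applying this inverse to the jet of $u$. Cut off the constants $\zeta_l$ outside the projection of $\operatorname{supp}u$ to $U$. Five two-step moves then reach $A+\hat v$ with $u-v=O(r^3)$.

**Six steps remove the remainder.** Rename the current connection $A$ and retrivialize. We may now assume $u=O(r^3)$. Lemma 4 gives $u=\sum\operatorname{Ad}(g_i)\xi_i$ with $g_i=1+O(r^3)$. Choose $\chi\in C_c^\infty(U)$ with $\chi u=u$, and put
$$e_i=\chi\operatorname{Ad}(g_i)\xi_i,\qquad z_i=-g_i'g_i^{-1},\qquad v_i=\sum_{l<i}e_l.$$
Then $e_i'+[z_i,e_i]=0$ everywhere, and $z_i=z_i'=v_i'=0$ at $r=0$. Thus (3) holds for $i=1,2,3$, and $e_1+e_2+e_3=u$. ∎

### 3.4. The upper bound

Let $A,B\in\mathcal A$. By Lemma 3, choose neighbours $A^1\sim A$ and $B^1\sim B$ with sinks $x_0$ and $x_1$ respectively. Since sinks form open sets, we may take $x_0\ne x_1$. Proposition 6 joins $A^1$ to a connection $A^2$ with sink $x_0$ such that $b=B^1-A^2$ is supported in the interior.

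Let $b_*$ equal $b$ near $x_0$ and be compactly supported in a coordinate ball missing $x_1$. Apply (F4) in $\operatorname{int}M\setminus\{x_0\}$ to split $b-b_*$ into $n+1$ terms supported in charts. Add these terms by Proposition 5, using the sink $x_0$. The result is $B^1-b_*$, which has the sink $x_1$. Now add $b_*$ using $x_1$. The total length is
$$1+(16n+1)+12(n+2)+1=28n+27.$$

On each edge except the first and last, the endpoints agree near a sink, so the whole edge is irreducible. If $A$ and $B$ are irreducible, the first and last edges can be made irreducible by taking them short. This proves part 1.

### 3.5. The lower bound

Let $m=\lfloor(n-1)/3\rfloor$, let $S=\mathbb{RP}^{n-1-m}\times\mathbb{RP}^m$, and let $M=S\times[0,1]$. Let $L_1,L_2$ be the tautological line bundles, with first Stiefel–Whitney classes $x,y$. The oriented bundle
$$E=L_1\oplus L_2\oplus(L_1\otimes L_2)$$
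is the adjoint bundle of its $SO(3)$ frame bundle. Since $n-1-m\ge2m$,
$$w_3(E)^m=x^my^m(x+y)^m=x^{2m}y^m\ne0.$$
Hence any $m$ sections of $E$ over $S=S\times\{0\}$ have a common zero.

Choose a section $q$ of $E$ whose restriction to $S$ is transverse to zero. Take any $A$, and put $B=A+\rho N\otimes q$. Suppose a chain $A+a_i$, $0\le i\le m$, joins $A$ to $B$; shorter chains can be padded by repetition. Let $p_i$ be the normal component of $a_i$ on $S$. Summing the identities $\operatorname{div}_A(a_i-a_{i-1})=-[a_{i-1}\cdot a_i]$ gives
$$q|_S=-\sum_{i=1}^m[p_{i-1},p_i].$$
The right side vanishes to second order at a common zero of $p_1,\dots,p_m$. This contradicts transversality and proves part 2. ∎

## 4. The Sobolev spaces

By Lemma 3 we may assume that $A_*$ is irreducible. Write $\operatorname{div}=\operatorname{div}_{A_*}$. We use the notation $D$ also for vector fields whose components all vanish on $\Sigma$. Boundary charts are always normal coordinates, with $x_n=\rho$.

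The vector fields tangent to $\Sigma$ form a finitely generated $C^\infty(M)$-module. So $Q$ is a Hilbert space, as a quotient of $H^k\oplus D^m$ for some $m$. Give $Y$ the graph norm. Since $\nabla_Tu|_\Sigma=0$ for $u\in D$ and tangent $T$, both $f|_\Sigma$ and $\nabla_Nf|_\Sigma$ lie in $H^{k-1/2}(\Sigma)$ when $f\in Y$.

We also use the following Hilbert spaces, with their natural norms:
$$
\begin{aligned}
W&=\{\beta\in V^k:\operatorname{div}\beta\in H^k\},&
W_0&=\{\beta\in D:\operatorname{div}\beta\in D\},\\
Y_0&=\{f\in Y: f|_\Sigma=\nabla_Nf|_\Sigma=0\},&
J&=H^{k+1}\cap Y_0.
\end{aligned}
$$
All these spaces are preserved by smooth endomorphisms of $E$, so they can be studied in local trivializations. By (1), any connection in $\mathcal A^k$ defines the same $W$ and $W_0$.

We shall use that $H^{k-1}$ and $H^k$ are algebras. We also use Hardy's inequality: division by $\rho$ is bounded from $H^j\cap H^1_0$ to $H^{j-1}$.

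**Lemma 7.** If $B\in\mathcal A^k$ is irreducible, then $\operatorname{div}_B$ has a right inverse $R_B$ that is bounded from $H^s$ to $H^{s+1}\cap H_0^1$ for $0\le s\le k$. If $B$ is smooth, this holds for all $s\ge0$.

*Proof.* Given $f$, solve the Neumann problem $(\operatorname{div}\nabla-1)\phi=f$. By a standard trace lifting, independent of $s$, choose a tangential field $\Psi\in H^{s+2}$ supported in the collar with
$$\Psi|_\Sigma=0,\qquad \nabla_N\Psi|_\Sigma=\nabla\phi|_\Sigma.$$
Then $R^0f=\nabla\phi+d_{A_*}^*(d\rho\wedge\Psi)$ lies in $H^{s+1}\cap H^1_0$. Since $(d_{A_*}^*)^2$ has order zero,
$$\operatorname{div}_BR^0=1+S,\qquad S:H^s\to H^{\min(s+1,k)}.$$

Thus $1+S$ is Fredholm on $L^2$. The space $\operatorname{div}_BC_c^\infty(\operatorname{int}M)$ is dense in $L^2$, because its orthogonal complement consists of parallel sections. So we can write
$$f=(1+S)f_1+\operatorname{div}_Bc,$$
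where $f_1\in L^2$ and $c$ depend boundedly and linearly on $f$, and $c$ lies in a fixed finite-dimensional subspace of $C_c^\infty(\operatorname{int}M)$. Bootstrapping this equation gives $\|f_1\|_{H^s}\le C\|f\|_{H^s}$. Put $R_Bf=R^0f_1+c$. For smooth $B$, the restriction $s\le k$ is unnecessary. ∎

**Lemma 8.** The product $[\,\cdot\,]$ is bounded from $D\times D$ to $Y_0$, and from $W\times W$ to $Y$. For $\alpha,\beta\in W$ and $B\in\mathcal A^k$, put $f=[\alpha\cdot\beta]$ and $\tau=\partial_n\log\mu$. Then on $\Sigma$,
$$f=[\alpha^n,\beta^n],\qquad
(\nabla_n^B+2\tau)f=[\operatorname{div}_B\alpha,\beta^n]+[\alpha^n,\operatorname{div}_B\beta].\tag{4}$$

Identity (4) is due to Gryc [G1].

*Proof.* Any $h\in H^{k-1}$ equals $\operatorname{div}\psi$ with $\psi\in D$, by Lemma 7. The fields $\rho\partial_i$ are tangent to $\Sigma$, so $\rho H^{k-1}\subset Q$. In particular, $Y$ coincides locally with $H^k$ in the interior.

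Hardy's inequality now shows that multiplication is bounded from $D\times H^{k-1}$ to $Q$. The first assertion follows by the Leibniz rule.

For the second, work in a boundary chart. The tangential components of $\alpha$ and $\beta$ lie in $D$, so only $[\alpha^n,\beta^n]$ needs attention. Modulo $H^k$, we have $\partial_n\alpha^n=-\sum_{i<n}\partial_i\alpha^i$. For $i<n$,
$$[\partial_i\alpha^i,\beta^n]=\partial_i[\alpha^i,\beta^n]-[\alpha^i,\partial_i\beta^n]\in Q.$$
The same applies with $\alpha$ and $\beta$ exchanged. Hence $\partial_n[\alpha^n,\beta^n]\in Q$, with the required bound.

Finally, the tangential products vanish to second order on $\Sigma$, and there $\operatorname{div}_B\alpha=(\nabla_n^B+\tau)\alpha^n$. This gives (4). ∎

For a $\mathfrak k$-valued function $\varphi$ supported in a chart and $i\neq j$, put
$$c_{ij}(\varphi)=(\partial_j\varphi)\,\partial_i-(\partial_i\varphi)\,\partial_j.$$
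Its Euclidean divergence is zero. Therefore $c_{ij}(\varphi)\in W_0$ whenever $\varphi\in J$.

**Lemma 9.** There are finitely many smooth $a_j\in V$ such that
$$Y_0=J+\sum_j[a_j\cdot W_0].$$
Moreover, $\rho^2C^\infty(M,E)$ is dense in $Y_0$.

*Proof.* Let the $a_j$ generate the $C^\infty(M)$-module $V$, and call the right side $Y'$. By Lemma 8, $Y'\subset Y_0$.

By (F1), $\operatorname{id}_{\mathfrak k}=\operatorname{ad}_{\eta_1}\Lambda_1+\operatorname{ad}_{\eta_2}\Lambda_2$ for some linear maps $\Lambda_i$. Hence $Y'$ contains $\omega(\beta)$ for every $\beta\in W_0$ and every smooth real 1-form $\omega$ normal along $\Sigma$.

We first show that $\rho D\subset Y'$. By Lemma 7, each $h\in D$ equals $\operatorname{div}\psi$ with $\psi\in H^{k+1}\cap W_0$. By a partition of unity applied to $\psi$, assume that $\psi$ is supported in a chart. Then
$$\rho h\equiv\sum_i\rho\,\partial_i\psi^i\pmod J.$$
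In an interior chart, $\rho\,\partial_i\psi^i=(\rho\,dx^j)(c_{ji}(\psi^i))$ for any $j\ne i$. In a boundary chart, $\partial_n\psi^n=\operatorname{div}\psi=0$ on $\Sigma$. So $\psi^n$ and all $\rho\psi^i$ lie in $J$, and
$$\rho\,\partial_n\psi^n=(\rho\,dx^1)(c_{1n}(\psi^n)),\qquad
\rho\,\partial_i\psi^i=dx^n(c_{ni}(\rho\psi^i))\quad(i<n).$$
Thus $\rho D\subset Y'$. This covers all elements of $Y_0$ supported in the interior.

If $f\in Y_0$ is supported in a boundary chart, write
$$\partial_nf=h_0+\sum_{i<n}\partial_iu^i+\rho\,\partial_nu^n,\qquad h_0\in H^k,\ u^i\in D,$$
with all terms supported in the chart. Restriction to $\Sigma$ shows that $h_0\in D$. The field
$$\beta=(f-\rho u^n)\partial_n-\sum_{i<n}u^i\partial_i$$
has Euclidean divergence $h_0-u^n\in D$, so $\beta\in W_0$. Therefore $f=dx^n(\beta)+\rho u^n\in Y'$.

For density, recall that smooth elements are dense in $D$ and in $J$. Given $\beta\in W_0$, choose smooth $\beta_m\to\beta$ and $h_m\to\operatorname{div}\beta$ in $D$. The smooth fields $\beta_m+R_{A_*}(h_m-\operatorname{div}\beta_m)$ converge to $\beta$ in $W_0$. So the smooth elements of $Y_0=Y'$ are dense, and they form the space $\rho^2C^\infty$. ∎

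## 5. Spanning by nearby horizontal spaces

Put $\mathcal H_C=\{\beta\in V^k:\operatorname{div}_C\beta=0\}\subset W$. Fix an irreducible $B\in\mathcal A^k$. For $C$ in a small ball about $B$, the operator $\operatorname{div}_CR_B$ is invertible on $H^{k-1}$ and on $H^k$. Define
$$R_C=R_B(\operatorname{div}_CR_B)^{-1},\qquad \Pi_C=1-R_C\operatorname{div}_C.$$
Then $\Pi_C$ projects $V^k$ onto $\mathcal H_C$ and depends smoothly on $C$. It preserves boundary values and maps $V^{k+1}$ into itself.

**Lemma 10.** Let $\mathcal K=\mathcal H_B\cap H^{k+1}\cap D$. The values $(\alpha/\rho)(x)$, for $\alpha\in\mathcal K$, fill $T_xM\otimes E_x$ if $x$ is interior. They contain $T_x\Sigma\otimes E_x$ if $x\in\Sigma$.

*Proof.* Centre a chart at $x$. Let $\xi\in\mathfrak k$, and let $\chi$ be a cutoff equal to $1$ near $0$. In the interior, take $\ell=0$ and $\beta=c_{ij}(\chi x_j\xi)$. At the boundary, take $\ell=1$ and $\beta=c_{in}(\chi x_n^2\xi/2)$ with $i<n$.

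The field $\beta_\varepsilon=\varepsilon^\ell\beta(\cdot/\varepsilon)$ lies in $D$ and equals $x_n^\ell\,\xi\,\partial_i$ near $0$. Its Euclidean divergence vanishes. So, for $s=\ell+(n-1)/2\le k$,
$$\|\operatorname{div}_B\beta_\varepsilon\|_{H^s}\le C\|\beta_\varepsilon\|_{H^s}=O(\varepsilon^{1/2}).$$
Thus $\Pi_B\beta_\varepsilon\in\mathcal K$, and $\Pi_B\beta_\varepsilon-\beta_\varepsilon\to0$ in $H^{s+1}\subset C^\ell$. The values in question form a subspace of a finite-dimensional space, which is closed. The lemma follows. ∎

Fix any sufficiently small $\delta>0$. For $\alpha\in\mathcal H_B$ with $\|\alpha\|_{H^k}<\delta$, put
$$\mathcal R_\alpha=\operatorname{div}_B\mathcal H_{B+\alpha}=[\alpha\cdot\mathcal H_{B+\alpha}]\subset Y.$$

**Proposition 11.** The space $Y$ is a finite sum of spaces $\mathcal R_\alpha$.

*Proof.* Call a bounded operator from a Hilbert space into $Y$ *good* if it is a norm limit of bounded operators, each with range in some finite sum of the $\mathcal R_\alpha$. Sums and norm limits of good operators are good, and so are their compositions on the right with bounded operators.

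If the range of a bounded operator lies in a finite sum of ranges of good operators, it factors boundedly through them [Do], and so is good. It suffices to show that $\operatorname{id}_Y$ is good, because an operator close to the identity is onto.

**Step 1: $Y$ is the sum of $Y_0$ and finitely many $\mathcal R_\alpha$.**

Choose smooth sections $p_j$ spanning every fibre of $E|_\Sigma$. Using $\Pi_B$ and rescaling, we may take them to be the normal components of small $\alpha_j\in\mathcal H_B$.

For each sign and each $u\in H^{k-1/2}(\Sigma)$, there is $\beta\in\mathcal H_{B\pm\alpha_j}$ with $\beta^n|_\Sigma=u$. By (1) and (4), $f=[\alpha_j\cdot\beta]$ satisfies
$$\big(f,(\nabla_n^B+2\tau)f\big)\big|_\Sigma=\big(\operatorname{ad}_{p_j}u,\ \mp\operatorname{ad}_{p_j}^2u\big).$$
The smooth endomorphism $\sum_j\operatorname{ad}_{p_j}^2$ is negative definite, hence invertible. Sums and differences of these pairs therefore give every pair in $H^{k-1/2}\times H^{k-1/2}$. This proves Step 1.

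**Step 2: the span of the $\mathcal R_\alpha$ is dense in $Y$. Hence compact operators are good.**

Let $\overline{\mathcal R}$ be the closed span. For $\alpha,\beta\in\mathcal H_B$, we have $\Pi_{B+t\alpha}\beta\to\beta$ in $W$ as $t\to0$. So $[\alpha\cdot\beta]\in\overline{\mathcal R}$.

Work in a coordinate box with metric $dx_n^2+g_{x_n}$, either in the interior or at the boundary. Let $a,b$ be smooth fields supported in the box and vanishing on $\Sigma$, with $a^n=b^n=0$. By (F1), such products $[a\cdot b]$ span $\rho^2C^\infty$. By Step 1 and Lemma 9, it suffices to show that they lie in $\overline{\mathcal R}$. We complexify, and take real parts at the end.

Solve $\partial_nG=G(\partial_n\log\mu+\operatorname{ad}B_n)$ with $G=1$ on the bottom of the box. Solving in the algebra of $H^k$ functions of $x'=(x_1,\dots,x_{n-1})$ controls the tangential derivatives. The equation then controls the others, so $G,G^{-1}\in H^k$. We have $\operatorname{div}_B(u\partial_n)=G^{-1}\partial_n(Gu)$.

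Put $h=G\operatorname{div}_Ba\in H^k$, extended by zero above the box, and
$$u_\lambda=G^{-1}\int_{x_n}^\infty e^{i\lambda t}h(x',t)\,dt,\qquad
\alpha_\lambda=e^{i\lambda x_n}a+u_\lambda\partial_n.$$
Then $\operatorname{div}_B\alpha_\lambda=0$ in the box. By the Riemann–Lebesgue lemma for $H^k$-valued functions,
$$e^{-i\lambda x_n}u_\lambda=G^{-1}\int_0^\infty e^{i\lambda t}h(x',x_n+t)\,dt\longrightarrow0\quad\text{in }H^k$$
as $|\lambda|\to\infty$. The ODE shows that $e^{-i\lambda x_n}\partial_nu_\lambda$ is bounded in $H^k$. Construct $\beta_\lambda=e^{-i\lambda x_n}b+v_\lambda\partial_n$ in the same way.

In a boundary box, $\alpha_\lambda$ and $\beta_\lambda$ extend by zero to elements of the complexification of $\mathcal H_B$, and
$$[\alpha_\lambda\cdot\beta_\lambda]=[a\cdot b]+[u_\lambda,v_\lambda].$$
The last term and its $x_n$-derivative tend to zero in $H^k$. So it tends to zero in $Y$.

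In an interior box, multiply $u_\lambda$ by a cutoff $\chi(x_n)$ that vanishes near the bottom and equals $1$ from a level below $\operatorname{supp}a$ upwards. This creates the divergence error
$$\epsilon_\lambda=(\partial_n\chi)\,G^{-1}\int_{\mathbb R}e^{i\lambda t}h(x',t)\,dt.$$
Riemann–Lebesgue and $k$ integrations by parts give
$$\|\epsilon_\lambda\|_{H^k}+|\lambda|^k\|\epsilon_\lambda\|_{L^2}\to0.$$
The same holds for $R_B\epsilon_\lambda$. Subtract this field to obtain a global horizontal field, still called $\alpha_\lambda$.

Let $\theta$ be a smooth function on $M$ equal to $x_n$ on the box. Interpolation shows that $e^{-i\lambda\theta}\alpha_\lambda\to a$ in $D$. Similarly $e^{i\lambda\theta}\beta_\lambda\to b$ in $D$. By Lemma 8, $[\alpha_\lambda\cdot\beta_\lambda]\to[a\cdot b]$ in $Y$. This proves Step 2.

For $a\in D+W$, let $M_a:W_0\to Y$ be the operator $\beta\mapsto[a\cdot\beta]$.

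**Step 3: $M_\alpha$ is good for $\alpha\in\mathcal K$.**

First let $\alpha$ be any element of $\mathcal H_B\cap H^{k+1}$. Rescale it to be small, and put $C=B+\alpha$. Then
$$M_\alpha\beta=[\alpha\cdot\Pi_C\beta]+[\alpha\cdot R_C\operatorname{div}_C\beta].\tag{5}$$
The first term defines a good operator. The map $R_C\operatorname{div}_C$ is bounded from $W_0$ to $H^{k+1}\cap W_0$, and hence compact into $D$. If $\alpha\in D$, Lemma 8 shows that the second term is compact into $Y$. Now apply Step 2.

**Step 4: the inclusion $J\to Y$ is good.**

Use a partition of unity. The pieces supported in the interior are compact operators. So consider $f\in J$ supported in a fixed compact subset of a small boundary chart.

Let $f_\varepsilon$ be the mollification of $f$ in $x'$ only. The fundamental theorem of calculus gives
$$f-f_\varepsilon=\sum_{i<n}\partial_i\varphi_i,\qquad \varphi_i\in J,\qquad \|\varphi_i\|_{H^{k+1}}\le C\varepsilon\|f\|_{H^{k+1}}.$$
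Since $\partial_n\varphi_i\in D$, it follows that $\|f-f_\varepsilon\|_Y\le C\varepsilon\|f\|_{H^{k+1}}$. It is therefore enough to show that $f\mapsto f_\varepsilon$ is good for fixed $\varepsilon$.

Put $u=f_\varepsilon/\rho$. By Hardy's inequality, $u$ and its first tangential derivatives lie in $D$, and they depend boundedly on $f$. By Lemma 10, in a small enough chart there are $\alpha_j\in\mathcal K$ for which the bundle map
$$(b_j)\longmapsto\sum_j[(\alpha_j/\rho)\cdot b_j],\qquad b_j^n=0,$$
is onto $\mathfrak k$. It has a right inverse $(L_j)$ with $H^k$ coefficients, so
$$f_\varepsilon=\sum_j[\alpha_j\cdot L_ju].$$

Approximate the $L_j$ in $H^k$ by smooth maps $\tilde L_j$ with tangential values. Then $f\mapsto\tilde L_ju$ is bounded into $W_0$. By Step 3, the operator $f\mapsto\sum M_{\alpha_j}\tilde L_ju$ is good. By the $D\times D$ estimate of Lemma 8, these operators converge in norm to $f\mapsto f_\varepsilon$.

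**Step 5: $M_a$ is good for every $a\in V$.**

For any $\alpha\in\mathcal H_B\cap H^{k+1}$, the second term of (5) is bounded into $J$, by (4). So $M_\alpha$ is good by Step 4. Then $M_{\chi\alpha}=M_\alpha\circ\chi$ is good for smooth $\chi$.

Let $a\in V$. The field $a-\Pi_Ba$ lies in $H^{k+1}\cap D\subset\rho H^k$. By Lemma 10 and the construction in Step 1, there are finitely many $\alpha_j\in\mathcal K$ and $\alpha_l'\in\mathcal H_B\cap H^{k+1}$ such that the $\alpha_j/\rho$ and the $\alpha_l'$ together span every fibre of $TM\otimes E$. Consequently
$$a-\Pi_Ba=\sum_j\chi_j\alpha_j+\sum_l\chi_l'\rho\,\alpha_l',\qquad \chi_j,\chi_l'\in H^k.$$
Approximating the coefficients by smooth functions gives convergence in $D$. By Lemma 8, the associated operators converge in norm. Hence $M_a$ is good.

Steps 4 and 5 and Lemma 9 show that the inclusion $Y_0\to Y$ is good. Step 1 then shows that $\operatorname{id}_Y$ is good. ∎

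## 6. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** The implication (2)⇒(1) is immediate.

For (1)⇒(3), let $A+a(t)$ be horizontal, with $a(0)=0$ and $a(1)=B-A$. Then
$$\operatorname{div}_A\dot a=-[a\cdot\dot a].$$
The right side is piecewise continuous in $H^k$, so $a$ is piecewise $C^1$ in $W$. By Lemma 8, the right side is then piecewise continuous in $Y$. Integration gives (3).

For (3)⇒(2), put
$$X_A=\{b\in V^k:\operatorname{div}_Ab\in Y\}\subset W,$$
with the graph norm. By (1) and Lemma 8, $X_C=X_A$ with equivalent norms whenever $C-A\in X_A$. So condition (3) is an equivalence relation, and its classes are affine Hilbert spaces. Fix one class $\mathcal L$, with translation space $X$.

*Local statement.* Let $B\in\mathcal L$ be irreducible. We claim that the chains starting at $B$ and lying in any given $H^k$-ball about $B$ reach a neighbourhood of $B$ in $\mathcal L$.

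By Proposition 11, there are arbitrarily small $\alpha_1,\dots,\alpha_m\in\mathcal H_B$ with
$$X=\sum_j\mathcal H_{B+\alpha_j}.\tag{6}$$
Here we include $\alpha_1=0$ to account for the kernel of $\operatorname{div}_B$. For small $v_1,\dots,v_m\in V^k$, define
$$B_0=B,\qquad C_j=B_{j-1}+\Pi_{B_{j-1}}\alpha_j,\qquad B_j=B_{j-1}+\Pi_{C_j}v_j.$$
By rule (2), $B_{j-1}\sim C_j\sim B_j$.

For $C\in\mathcal L$ in the domain of $\Pi$, the map $(C,v)\mapsto\Pi_Cv$ is smooth into $V^k$. The identity
$$\operatorname{div}_B\Pi_Cv=-[(C-B)\cdot\Pi_Cv]$$
shows first that it is smooth into $W$, and then, by Lemma 8, that it is smooth into $X$. Hence $(v_j)\mapsto B_m$ is smooth into $\mathcal L$.

At $v=0$ we have $B_j=B$ and $C_j=B+\alpha_j$. The derivative there is
$$(v_j)\longmapsto\sum_j\Pi_{B+\alpha_j}v_j,$$
which is onto by (6). The submersion theorem proves the claim.

*The irreducible part of $\mathcal L$ is connected.* Let $A,B\in\mathcal L$ be irreducible. By (F3), finitely many loops witness this. Choose an interior ball $U$ missing these loops, and a cutoff $\chi\in C_c^\infty(U)$ equal to $1$ on a smaller ball $U'$.

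Choose a smooth $c$ supported in $U$ so that $A+c$ is irreducible on $U'$. It suffices to make $A+c$ close on $U'$ to a smooth connection with a sink there. The polygon with vertices
$$A,\qquad A+c,\qquad B+\chi(A-B)+c,\qquad B$$
lies in $\mathcal L$, because elements of $W$ supported in the interior belong to $X$. Its first and last edges preserve the witnessing holonomies. Its middle edge is constant on $U'$. So it consists of irreducible connections.

By the local statement and connectedness, any two irreducible points of $\mathcal L$ are joined by an irreducible horizontal polygon. Finally, irreducible connections are dense in $\mathcal A^k$ by Lemma 3. By (F2), every connection therefore has an irreducible neighbour, which lies in the same class. This proves (3)⇒(2). ∎

**Proof of Corollary C.** Put $\Psi(g)=d_A^*(g^{-1}d_Ag)$. Since $A\cdot g-A=g^{-1}d_Ag$, Theorem B gives $\operatorname{Hol}^k(A)=\Psi^{-1}(Y)$.

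The map $\Psi:\mathcal G^{k+1}\to H^{k-1}$ is smooth. Its derivative at $g$ is $d_A^*d_{A\cdot g}$, a compact perturbation of the isomorphism
$$d_A^*d_A:H^{k+1}\cap H_0^1\to H^{k-1}.$$
Fix $g$, and choose a finite-dimensional space $\mathcal F$ of smooth sections complementing the range of this derivative. The map $(g',f)\mapsto\Psi(g')+f$, with $f\in\mathcal F$, is a submersion at $(g,0)$. It therefore takes smooth values at points arbitrarily close to $(g,0)$. At such points $\Psi(g')$ is smooth, so $g'\in\operatorname{Hol}^k(A)$. This proves density.

At the identity, $\Psi$ is a local diffeomorphism. The space $Y\subset H^k$ has empty interior in $H^{k-1}$. So $\operatorname{Hol}^k(A)$ contains no neighbourhood of the identity.

Now let $A$ be smooth. The inclusion $H^{k+1}\subset Y$ gives $\mathcal G^{k+3}\subset\operatorname{Hol}^k(A)$. In a faithful matrix representation, $\Psi(g)-g^{-1}d_A^*d_Ag$ is quadratic in first derivatives of $g$, so it lies in $H^k$. Elliptic regularity, with $g|_\Sigma=1$, then shows that $\Psi(g)\in H^k$ exactly when $g\in\mathcal G^{k+2}$. Since $Y\subset H^k$, with equality when $\Sigma=\emptyset$, the remaining assertions follow. ∎
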